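\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\wt}{\widetilde}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Dark breathers of arbitrary amplitude in granular and Fermi-Pasta-Ulam-Tsingou chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dark breather is a time-periodic motion of a chain in which neighbouring particles oscillate against each other, with a phase slip of half a period across a localised defect. Such motions are observed in loaded granular crystals and behind a piston driving a strong shock. For non-integrable chains, existence proofs have been confined to small amplitudes and to frequencies close to the edge of the phonon band. We prove that dark breathers exist at every frequency below the edge, for every monotone repulsive force law. For Hertzian contacts, and more generally for an increasing log-concave stiffness, this range is sharp: at or above the edge, the chain has no nontrivial periodic motion of any amplitude. We also show that above the edge, the periodic response to a driver at one end decays exponentially, with a bound independent of the driver. The proofs rest on a comparison principle for staggered velocities, combined with a fixed point argument and a symmetrisation in time.
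\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1955, Fermi, Pasta, Ulam and Tsingou~\cite{FPU} reported on computer experiments with identical particles joined by nonlinear springs. For an infinite chain with unit masses, the motion is governed by
\begin{equation}
  \label{eq:chain}
  \ddot u_n=F(u_{n-1}-u_n)-F(u_n-u_{n+1}),\qquad n\in\ZZ .
\end{equation}
Here $u_n$ is the displacement of particle $n$, and $F(r_n)$ is the force exerted by a spring with compression $r_n:=u_n-u_{n+1}$. Two important examples are the Toda law $F(r)=e^r$ and the Hertz law $F(r)=\max(r,0)^\alpha$ with $\alpha>1$. The latter, with $\alpha=3/2$, describes a row of elastic spheres.

The simplest wave trains of~\eqref{eq:chain} are \emph{binary oscillations}, in which the even particles move in unison against the odd ones. Exchanging the roles of even and odd particles gives a second phase of the same oscillation. A \emph{dark breather} is a time-periodic solution which tends to one phase as $n\to-\infty$ and to the other as $n\to+\infty$. It is thus a heteroclinic connection between two anharmonic wave trains.

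Such solutions arise in two classical settings. The first is the shock problem, where $u_0$ moves into a chain at rest with constant speed. Oscillations behind the front were already computed by von Neumann~\cite{vN}. Holian and Straub~\cite{HS} found for several force laws that, above a critical speed, the particles near the piston settle into a persistent binary oscillation. In the frame of the piston, a periodic state of this kind is one half of a dark breather with $u_0\equiv0$. For the integrable Toda lattice, convergence to a periodic state was proved by Venakides, Deift and Oba~\cite{VDO}. The second setting is a granular crystal under static load. Here dark breathers were computed up to large amplitudes by Chong, Kevrekidis, Theocharis and Daraio~\cite{CKTD}, and then observed in experiments~\cite{CLY}; see~\cite{CPKD} for a review.

The main rigorous result for non-integrable chains is due to James~\cite{James}. By a centre manifold reduction, he describes all \emph{small} periodic solutions with frequency \emph{close to} the edge of the phonon band. If $F'F'''<2(F'')^2$ at the equilibrium, as for the Toda and Hertz laws, there are small dark breathers just below the edge, and there are no small localised (``bright'') breathers just above it. Numerical continuations are given in~\cite{SJCA}. The global tools developed for bright breathers do not seem to reach further. The homogeneous chain has no uncoupled limit in the sense of MacKay and Aubry~\cite{MA}, and the variational method of~\cite{AKK} concerns hard potentials and frequencies above the band. James, Kevrekidis and Cuevas~\cite{JKC} exclude bright breathers of any size in Hertzian chains, but only at zero load. To our knowledge, neither the existence of dark breathers below the edge nor the absence of breathers above it has been proved for a loaded granular chain outside the weakly nonlinear regime.

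The situation is similar for a semi-infinite chain whose end is moved periodically. Deift, Kriecherbauer and Venakides~\cite{DKV} construct periodic responses to \emph{small} drivers, and these decay along the chain if the frequency lies above the band. For large drivers this can fail: chains with a hard quartic potential become conducting above an amplitude threshold, an effect known as supratransmission~\cite{KLR}.

We answer these three questions without smallness assumptions. Dark breathers exist at all frequencies below the edge, however many harmonics fall inside the band. For Hertzian and related laws, there is no nontrivial periodic motion at or above the edge, and no driver can force a conducting state of its own period there.

The reason is a hidden order structure. We shift the motion of every other particle by half a period and prescribe the mean force in the springs. For solutions that are even in time, \eqref{eq:chain} then becomes a fixed point equation for an order-preserving map, and so behaves like a scalar elliptic equation in a strip. Binary oscillations are the solutions independent of $n$, and dark breathers are monotone fronts between them. A periodic motion without any symmetry yields a subsolution after rearrangement in time.

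The ingredients have well-known ancestors. Staggering is a standard device near the band edge, and the constancy of the mean force is the key to~\cite{JKC}. We use monotone iteration as in~\cite{Amann}, the uniqueness argument for sublinear operators of~\cite{Kras}, and symmetrisation in the manner of Baernstein~\cite{Baernstein} and Talenti~\cite{Talenti}. What appears to be new is the comparison principle for~\eqref{eq:chain} and the sublinearity estimate of Lemma~\ref{lem:sub}.

Our results concern periodic states only. We do not prove that dark breathers are stable or unique, nor that a shocked chain converges to one. Bright breathers with a fundamental frequency inside the band are not excluded. An outline of the proofs is given at the end of Section~\ref{sec:setting}.

\section{Setting and main results}
\label{sec:setting}

Throughout the paper we fix a period $T>0$, write $L:=T/2$, and make the following assumption.
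\begin{itemize}
\item[(A)] The force $F\in C^1(\RR)$ is nondecreasing, and $P=F(r_P)$ for some $r_P$ with $\kappa:=F'(r_P)>0$.
\end{itemize}
Then $r_P$ is the only solution of $F(r)=P$. A \emph{$T$-periodic solution} of~\eqref{eq:chain} is a solution with $u_n\in C^2(\RR/T\ZZ)$ for every $n$; no bound as $n\to\pm\infty$ is imposed. Integrating~\eqref{eq:chain} over a period shows that the time average of $F(r_n)$ does not depend on $n$. We call it the \emph{load} of the solution.

The equilibrium with load $P$ is $r_n\equiv r_P$. Its linear waves obey the dispersion relation $\omega^2=4\kappa\sin^2(k/2)$. The edge of the phonon band is therefore $2\sqrt\kappa$, and the corresponding period is
\[
  T_c:=\pi/\sqrt\kappa .
\]
Frequencies below the edge correspond to $T>T_c$.

A \emph{binary oscillation} of period $T$ and load $P$ is a solution
\[
  u_n=-nm+\tfrac12(-1)^ny(t),\qquad r_n=m+(-1)^ny(t),
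\]
where $m\in\RR$, the function $F(m+y)$ has average $P$, and
\begin{equation}
  \label{eq:binary}
  \ddot y=-2\big(F(m+y)-F(m-y)\big),\qquad y(t+L)=-y(t),\qquad y\not\equiv0 .
\end{equation}
We require $y$ to be even and nonincreasing on $[0,L]$. This fixes the origin of time and makes $T$ the minimal period. A \emph{dark breather} asymptotic to $(m,y)$ is a $T$-periodic solution such that
\begin{equation}
  \label{eq:limits}
  \max_t\big|r_n(t)-m\mp(-1)^ny(t)\big|\to0\qquad\text{as }n\to\pm\infty .
\end{equation}
It is \emph{particle-centred} if $u_{-n}=-u_n$ for all $n$, and \emph{bond-centred} if $r_{-n}(t)=r_n(t+L)$ for all $n$ and $t$.

\begin{theorem}
  \label{thm:exist}
  Assume (A) and $T>T_c$. Suppose that $F$ is bounded below, or that there is a binary oscillation $(\hat m,\hat y)$ of period $T$ and load $P$.
  \begin{enumerate}
  \item There are a particle-centred and a bond-centred dark breather of period $T$ and load $P$, asymptotic to the same binary oscillation.
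  \item Both are even in time, and for each $t\in[0,L]$ their staggered velocities $-\dot u_n(t+nL)$ are nondecreasing in $n$.
  \item If $(\hat m,\hat y)$ is given, the particle-centred one can be chosen such that $|r_n(t)-\hat m|\le\hat y(0)$ for all $n$ and $t$.
  \end{enumerate}
\end{theorem}

Every repulsive law, that is, $F\ge0$, is bounded below. By the third claim, the particle-centred breather exists even if $F$ is monotone only on the interval swept by the given binary oscillation, since $F$ can be redefined outside it. This covers the Morse, Lennard-Jones and cubic potentials, as long as the oscillation stays in the convex part of the well.

For the converse we impose a condition on the stiffness $F'$.
\begin{itemize}
\item[(B)] We have $F(r)\to0$ as $r\to-\infty$. On the interval $\{F>0\}$, the function $F$ is $C^2$, the derivatives $F'$ and $F''$ are positive, and $F''/F'$ is nonincreasing.
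\end{itemize}
The Toda law and all Hertz laws with $\alpha>1$ satisfy (B), and they satisfy (A) for every $P>0$. We write $\osc g:=\max g-\min g$.

\begin{theorem}
  \label{thm:sharp}
  Assume (A) and (B).
  \begin{enumerate}
  \item If $T\le T_c$, every $T$-periodic solution with load $P$ is the equilibrium.
  \item If $T>T_c$, there is exactly one binary oscillation $(m,y)$ of period $T$ and load $P$. It is extremal: every $T$-periodic solution with load $P$ satisfies
    \[
      |r_n(t)-m|\le y(0),\qquad \osc\dot u_n\le\max|\dot y|\qquad\text{for all }n,t .
    \]
  \item For the dark breathers constructed in Theorem~\ref{thm:exist}, the convergence in~\eqref{eq:limits} is exponential. Moreover, $\max|\dot y|/(PT)\to1$ as $T\to\infty$.
  \end{enumerate}
\end{theorem}

Under (B), dark breathers thus exist if and only if their frequency is below the band edge, and their amplitude is unbounded as the frequency tends to zero. The first claim excludes bright breathers above the band at any amplitude. The second gives a rigorous form, for loaded chains, to the observation in~\cite{JSVPK} that the out-of-phase mode bounds the zone of propagation.

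Finally, let $h\in C^2(\RR/T\ZZ)$. A \emph{response} to the driver $h$ is a $T$-periodic solution of~\eqref{eq:chain} for $n\ge1$ with $u_0=h$. Its load is defined as before.

\begin{theorem}
  \label{thm:driven}
  Assume (A) and (B). Every driver $h$ has a response with load $P$, and the following holds for all such responses.
  \begin{enumerate}
  \item If $T<T_c$, then
    \[
      \max_t|\dot u_n(t)|\le\frac\pi2\,PT\,\Big(\frac T{T_c}\Big)^{2n-4}\qquad\text{for all }n\ge1 .
    \]
  \item If $T=T_c$, then $\max_t|\dot u_n(t)|\to0$ as $n\to\infty$, uniformly in $h$.
  \item If $T>T_c$, then $\limsup_{n\to\infty}\osc\dot u_n\le\max|\dot y|$, with $y$ as in Theorem~\ref{thm:sharp}.
  \end{enumerate}
\end{theorem}

The particle-centred dark breather is a response to $h=0$ and gives equality in the third claim. Hence the threshold $T_c$ is sharp.

The proofs proceed in four steps.

\emph{Step 1: A monotone formulation.} In Section~\ref{sec:monotone} we construct an order-preserving map $\sT$, acting on sequences of functions on $[0,L]$. Its fixed points are the staggered velocities of periodic solutions.

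\emph{Step 2: The wave trains.} Binary oscillations are the fixed points which do not depend on $n$. In Section~\ref{sec:binary} we show that under (B), the map $\sT$ is strictly sublinear on such sequences. This gives the threshold and uniqueness.

\emph{Step 3: The connections.} In Section~\ref{sec:connections}, monotone iteration on a half-line gives the particle-centred breather. This solution and its translate by one site enclose a convex set, in which the Schauder-Tychonoff theorem gives the bond-centred one.

\emph{Step 4: Arbitrary periodic motions.} In Section~\ref{sec:bounds} we show that every periodic solution gives rise to a subsolution of $\sT$, and deduce Theorems~\ref{thm:sharp} and~\ref{thm:driven}. The rearrangement inequality needed here is proved in Appendix~\ref{sec:tools}.

\section{A monotone form of the equations of motion}
\label{sec:monotone}

Let $X:=C([0,L])$, with the maximum norm and the pointwise order. For $w\in X$ we set $\wt w(t):=w(L-t)$, and we call $w$ \emph{symmetric} if $\wt w=w$. Let $\sG$ be the inverse of $-d^2/dt^2$ on $[0,L]$ with Dirichlet conditions. It preserves order, and
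\[
  \sG\varphi=(L/\pi)^2\varphi\qquad\text{for }\varphi(t):=\sin(\pi t/L).
\]
We call $f\in X$ \emph{normalised} if $\int_0^LF(f)\,dt=PL$. A normalised function takes the value $r_P$ somewhere.

\begin{lemma}
  \label{lem:cross}
  Let $f,g\in X$ be normalised, and let $g-f$ be nonincreasing. Then $g-f$ has a zero. In particular $f(0)\le g(0)$ and $f(L)\ge g(L)$. Moreover,
  \[
    \int_0^tF(f)\,ds\le\int_0^tF(g)\,ds\qquad\text{for }t\in[0,L].
  \]
\end{lemma}

\begin{proof}
  If $g>f$ everywhere, then $F(g)\ge F(f)$, with strict inequality where $f=r_P$. This contradicts the normalisation. The case $g<f$ is excluded in the same way, so $g-f$ has a zero $t_0$. The function $F(g)-F(f)$ is nonnegative on $[0,t_0]$ and nonpositive on $[t_0,L]$, and its integral vanishes.
\end{proof}

For $w\in X$, let $\rho[w]$ be the normalised primitive of $-w$. It exists by the intermediate value theorem and is unique by Lemma~\ref{lem:cross}. Since it takes the value $r_P$,
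\begin{equation}
  \label{eq:rho}
  \|\rho[w]-r_P\|\le L\|w\| .
\end{equation}
This bound and uniqueness imply that $\rho\colon X\to X$ is continuous. We define
\[
  N[w](t):=\int_0^t\big(F(\rho[w])-P\big)\,ds,\qquad \wt N[w](t):=N[w](L-t).
\]

\begin{lemma}
  \label{lem:N}
  The map $N\colon X\to X$ has the following properties.
  \begin{enumerate}
  \item $N[w]=\sG\big(F'(\rho[w])\,w\big)$. The map $N$ is continuous and sends bounded sets to relatively compact sets.
  \item If $w_1\le w_2$, then $N[w_1]\le N[w_2]$.
  \item $\rho[-\wt w](t)=\rho[w](L-t)$ and $N[-\wt w]=-\wt N[w]$.
  \item If $Q:=P-\inf F$ is finite, then $N[w](t)\le Q(L-t)$ for all $w\in X$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The function $N[w]$ vanishes at $0$ and $L$, and its second derivative is $-F'(\rho[w])w$. With~\eqref{eq:rho} and the Arzel\`a-Ascoli theorem, this gives the first claim. The second is Lemma~\ref{lem:cross} for $f=\rho[w_1]$ and $g=\rho[w_2]$. The function $\rho[w](L-\cdot)$ is a normalised primitive of $\wt w$, which gives the third. The fourth follows from $N[w](t)=\int_t^L\big(P-F(\rho[w])\big)\,ds$.
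\end{proof}

For a sequence $v=(v_n)$ in $X$, we set
\begin{equation}
  \label{eq:T}
  (\sT v)_n:=N[v_n+\wt v_{n+1}]+\wt N[v_{n-1}+\wt v_n].
\end{equation}
By Lemma~\ref{lem:N}, $(\sT v)_n$ is nondecreasing in each of $v_{n-1}$, $v_n$ and $v_{n+1}$, and $\sT0=0$. The map $\sT$ commutes with shifts in $n$. By the third claim of the lemma, it also commutes with the reflections
\[
  (R_jv)_n:=-v_{j-n},\qquad j\in\ZZ .
\]
If $F$ is bounded below, the fourth claim gives
\begin{equation}
  \label{eq:apriori}
  (\sT v)_n\le QL\qquad\text{for every }v .
\end{equation}

\begin{proposition}
  \label{prop:reform}
  Let $v\in X^\ZZ$ satisfy $v=\sT v$. Extend $x_n:=\rho[v_n+\wt v_{n+1}]$ to an even $T$-periodic function. Then~\eqref{eq:chain} has an even $T$-periodic solution with load $P$ such that $u_0(0)=0$,
  \[
    r_n(t)=x_n(t+nL)\ \text{ on }\RR,\qquad -\dot u_n(t+nL)=v_n(t)\ \text{ on }[0,L].
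  \]
  If $R_0v=v$, then $u_{-n}=-u_n$. If $R_1v=v$, then $r_{-n}(t)=r_n(t+L)$.
\end{proposition}

\begin{proof}
  Each $v_n$ vanishes at $0$ and $L$, so it extends to an odd $T$-periodic $C^1$ function. Then $\wt v_n(t)=-v_n(t+L)$. The definition of $x_n$ and the derivative of~\eqref{eq:T} read
  \[
    \dot x_n(t)=-v_n(t)+v_{n+1}(t+L),\qquad \dot v_n(t)=F(x_n(t))-F(x_{n-1}(t+L)).
  \]
  By parity and periodicity, both identities hold on $\RR$. Hence $r_n(t):=x_n(t+nL)$ and $U_n(t):=-v_n(t+nL)$ satisfy
  \[
    \dot r_n=U_n-U_{n+1},\qquad \dot U_n=F(r_{n-1})-F(r_n).
  \]
  Let $u_0(t):=\int_0^tU_0\,ds$, which is even and periodic, and define the other $u_n$ by $u_n-u_{n+1}=r_n$. Then $\dot u_n=U_n$, and~\eqref{eq:chain} holds. The load is $P$ because $x_n$ is normalised.

  If $R_jv=v$, then $x_{j-1-n}(t)=x_n(t+L)$ by the third claim of Lemma~\ref{lem:N}. For $j=1$ this is $r_{-n}(t)=r_n(t+L)$. For $j=0$ it is $r_{-1-n}=r_n$; as $v_0=0$ gives $u_0\equiv0$, we obtain $u_{-n}=-u_n$.
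\end{proof}

\section{Properties of the binary oscillations}
\label{sec:binary}

On constant sequences $v_n=w$, the map $\sT$ reduces to the order-preserving map
\[
  B[w]:=N[w+\wt w]+\wt N[w+\wt w],
\]
whose values are symmetric. Let $w$ be symmetric. Then $\rho[2w]=m+y$ for a constant $m$, where
\begin{equation}
  \label{eq:y}
  y(t):=2\int_t^{L/2}w\,ds,\qquad \wt y=-y .
\end{equation}
It follows that
\begin{equation}
  \label{eq:B}
  B[w](t)=\int_0^t\big(F(m+y)-F(m-y)\big)\,ds ,
\end{equation}
and hence
\begin{equation}
  \label{eq:B2}
  -B[w]''=2\big(F'(m+y)+F'(m-y)\big)\,w .
\end{equation}
Comparing~\eqref{eq:B} with~\eqref{eq:binary}, we see that $b=-\dot y/2$ is a bijection between binary oscillations of period $T$ and load $P$ and nonzero fixed points $b\ge0$ of $B$.

Let $\sC$ be the set of nonzero, symmetric, concave functions in $X$ which vanish at $0$ and $L$. By~\eqref{eq:B2}, $B$ maps nonnegative symmetric functions into $\sC\cup\{0\}$. In particular, the fixed points just described lie in $\sC$.

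The main result of this section is the following; its proof is given after the next lemma.

\begin{proposition}
  \label{prop:binary}
  Assume (B). Then $B$ has at most one fixed point $b\in\sC$, and none if $T\le T_c$. Moreover, $\max b/(PL)\to1$ as $T\to\infty$ through periods for which $b$ exists.
\end{proposition}

Since $F$ is convex, the force between two particles grows faster than linearly with their compression. At fixed load, however, a larger oscillation makes the chain expand. The next lemma says that the second effect prevails at every amplitude.

\begin{lemma}
  \label{lem:sub}
  Assume (B). For every $w\in\sC$ there is $\eta\in(0,1)$ such that
  \begin{equation}
    \label{eq:sub}
    B[\lambda w]\ge\lambda\big(1+\eta(1-\lambda)\big)B[w]\qquad\text{for }\lambda\in[0,1],
  \end{equation}
  and
  \begin{equation}
    \label{eq:lin}
    (1+\eta)B[w]\le4\kappa\,\sG w .
  \end{equation}
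\end{lemma}

\begin{proof}
  Let $y$ be given by~\eqref{eq:y}, and put $A:=y(0)$. We write $\rho[2\lambda w]=m(\lambda)+\lambda y$. By the implicit function theorem, $m$ is of class $C^1$, and $m(0)=r_P$. For $\lambda\in(0,1]$ and $z\in[0,A]$, let
  \[
    D(\lambda,z):=\frac{F(m(\lambda)+\lambda z)-F(m(\lambda)-\lambda z)}{\lambda},
  \]
  so that $B[\lambda w](t)=\lambda\int_0^tD(\lambda,y(s))\,ds$ for $t\in[0,L/2]$. We claim that
  \begin{equation}
    \label{eq:claim}
    \partial_\lambda D(\lambda,z)\le0,\qquad \partial_\lambda D(\lambda,A)<0 .
  \end{equation}

  Fix $\lambda$, and set $Y:=\lambda y$, $a:=\lambda A$ and $f(x):=F'(m(\lambda)+x)$. By (B), the function $f$ is nonnegative, nondecreasing and locally absolutely continuous, and it is strictly increasing where it is positive. Also $f(a)>0$, because $m(\lambda)+a\ge r_P$. Differentiating the normalisation gives
  \[
    M:=-\lambda m'(\lambda)=\frac{\int_0^LYf(Y)\,dt}{\int_0^Lf(Y)\,dt}.
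  \]
  With $\zeta:=\lambda z$, we find
  \begin{align*}
    \lambda^2\partial_\lambda D
    &=\zeta\big(f(\zeta)+f(-\zeta)\big)-\int_{-\zeta}^\zeta f\,dx-M\big(f(\zeta)-f(-\zeta)\big)\\
    &=\int_{-\zeta}^\zeta(x-M)f'(x)\,dx .
  \end{align*}
  This vanishes if $\zeta=0$ or $f(\zeta)=0$. We may therefore assume that $\zeta$ lies in the interval $J:=\{x\in(0,a]:f(x)>0\}$. Define
  \[
    M_\zeta:=\frac{\int_{-\zeta}^\zeta xf\,dx}{\int_{-\zeta}^\zeta f\,dx}.
  \]
  The function $g:=f'/f$ is nonincreasing on $\{f>0\}$, and this set contains $M_\zeta$. Hence
  \[
    \int_{-\zeta}^\zeta(x-M_\zeta)f'\,dx
    =\int_{[-\zeta,\zeta]\cap\{f>0\}}(x-M_\zeta)\big(g(x)-g(M_\zeta)\big)f\,dx\le0 ,
  \]
  and consequently
  \[
    \lambda^2\partial_\lambda D\le-(M-M_\zeta)\big(f(\zeta)-f(-\zeta)\big).
  \]
  As $f(\zeta)>f(-\zeta)$ and $a\in J$, claim~\eqref{eq:claim} follows once we show that $M_\zeta\le M_a<M$.

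  For $x\in J$, let
  \[
    e(x):=f(x)+f(-x),\qquad \psi(x):=x\,\frac{f(x)-f(-x)}{f(x)+f(-x)} .
  \]
  The quotient $f(-x)/f(x)$ is nonincreasing and less than $1$, so $\psi$ is strictly increasing. Now $M_\zeta$ is the average of $\psi$ over $J\cap(0,\zeta]$ with weight $e$. Thus $M_\zeta\le M_a$, and $M_a=\psi(x_0)$ for some $x_0\in J$ with $x_0<a$. Since $\wt Y=-Y$, the substitution $x=Y(t)$ on $(0,L/2)$ shows that $M$ is the average of $\psi$ over $J$ with weight $e\sigma$, where
  \[
    \sigma(x):=\frac1{2\lambda\,w(Y^{-1}(x))} .
  \]
  The function $w$ is positive and nondecreasing on $(0,L/2]$, with $w(0)=0$, while $Y$ is decreasing. Hence $\sigma$ is nondecreasing and tends to infinity as $x\to a$. Therefore
  \[
    (M-M_a)\int_Je\sigma\,dx=\int_J\big(\psi-\psi(x_0)\big)\big(\sigma-\sigma(x_0)\big)\,e\,dx>0 ,
  \]
  which proves~\eqref{eq:claim}.

  The derivative $\partial_\lambda D$ is continuous. By~\eqref{eq:claim}, there are $\eta_0,t_0>0$ such that $\partial_\lambda D(\lambda,y(s))\le-\eta_0$ for $\lambda\in[1/2,1]$ and $s\in[0,t_0]$. For all $\lambda\in(0,1]$ and $t\in[0,L/2]$, we obtain
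  \[
    \lambda^{-1}B[\lambda w](t)-B[w](t)\ge\tfrac12\eta_0(1-\lambda)\min(t,t_0).
  \]
  Since $B[w](t)$ is at most a constant multiple of $\min(t,t_0)$, this gives~\eqref{eq:sub} on $[0,L/2]$, and on $[0,L]$ by symmetry. Finally, $\lambda^{-1}B[\lambda w]\to4\kappa\sG w$ as $\lambda\to0$, by the first claim of Lemma~\ref{lem:N}. So~\eqref{eq:sub} implies~\eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
  Let $b\in\sC$ be a fixed point. We multiply~\eqref{eq:lin} for $w=b$ by $\varphi$ and integrate. This gives $1+\eta\le4\kappa(L/\pi)^2=(T/T_c)^2$, so $T>T_c$.

  Let $b_1,b_2\in\sC$ be fixed points, and let $\lambda$ be the largest number with $\lambda b_1\le b_2$. It is positive since $b_1$ is $C^1$ and $b_2$ is concave. If $\lambda<1$, then
  \[
    b_2=B[b_2]\ge B[\lambda b_1]\ge\lambda\big(1+\eta(1-\lambda)\big)b_1 ,
  \]
  contradicting the choice of $\lambda$. Thus $b_1\le b_2$, and $b_2\le b_1$ for the same reason.

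  Since $F'$ is nonnegative and nondecreasing, \eqref{eq:B2} gives $-b''\ge2F'(m)b$. Testing with $\varphi$ yields $2F'(m)\le(\pi/L)^2$. Hence $F'(m)\to0$ as $T\to\infty$, and so $F(m)\to0$ by (B). By~\eqref{eq:B} and the normalisation,
  \[
    \max b=b(L/2)=PL-2\int_0^{L/2}F(m-y)\,dt ,
  \]
  which lies between $L(P-F(m))$ and $PL$.
\end{proof}

\section{Existence of heteroclinic connections}
\label{sec:connections}

In this section, the assumptions are those of Theorem~\ref{thm:exist}; condition (B) is used only in Proposition~\ref{prop:exp}. If a binary oscillation is given, we set $\hat b:=-\frac12\,d\hat y/dt$. Otherwise $F$ is bounded below, and we let $\hat b$ be the constant $QL$. In both cases $\hat b$ is symmetric, it dominates a positive multiple of $\varphi$, and $B[\hat b]\le\hat b$; see~\eqref{eq:apriori}. This is the upper barrier. A lower barrier comes from the linear theory.

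\begin{lemma}
  \label{lem:lower}
  There is a sequence $(z_n)_{n\ge0}$ with $z_0=0$ and $0\le z_n\le\hat b$, such that $z_1$ is a positive multiple of $\varphi$ and $z_n\le(\sT z)_n$ for $n\ge1$.
\end{lemma}

\begin{proof}
  Since $4\kappa(L/\pi)^2>1$, we can choose $\kappa'\in(0,\kappa)$ and an integer $K\ge2$ with
  \[
    \kappa'(L/\pi)^2\big(2+2\cos(\pi/K)\big)\ge1 .
  \]
  Let $z_n:=\varepsilon\sin(\pi n/K)\varphi$ for $0\le n\le K$, and $z_n:=0$ for $n>K$. By~\eqref{eq:rho} and Lemma~\ref{lem:N}, $N[w]\ge\kappa'\sG w$ for all sufficiently small $w\ge0$. For small $\varepsilon>0$ and $1\le n<K$, it follows that
  \[
    (\sT z)_n\ge\kappa'(L/\pi)^2(z_{n-1}+2z_n+z_{n+1})\ge z_n .
  \]
  For $n\ge K$ we have $(\sT z)_n\ge0=z_n$. Decreasing $\varepsilon$ if necessary, we also have $z_n\le\hat b$.
\end{proof}

\begin{proposition}
  \label{prop:front}
  There is $V\in X^\ZZ$ with $V=\sT V=R_0V$ and
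  \[
    0=V_0\le z_1\le V_1\le V_2\le\dots\le\hat b .
  \]
  As $n\to\infty$, $V_n$ converges uniformly to a fixed point $b\in\sC$ of $B$.
\end{proposition}

\begin{proof}
  Let $V^k_0:=0$ for all $k\ge0$. For $n\ge1$, let $V^0_n:=\hat b$ and $V^{k+1}_n:=(\sT V^k)_n$. We have $z\le V^0$ and $V^1\le V^0$, and $V^0$ is nondecreasing in $n$. Since $\sT$ preserves order and commutes with shifts, induction gives
  \[
    z_n\le V^{k+1}_n\le V^k_n\le V^k_{n+1}\le\hat b\qquad\text{for all }k,n\ge0 .
  \]
  Here the inequality $V_0^k\le V_1^k$ follows from $z_1\ge0$.

  By Lemma~\ref{lem:N}, all $V^k_n$ with $k\ge1$ lie in one compact subset of $X$. The monotone limits $V_n:=\lim_kV_n^k$ and $b:=\lim_nV_n$ are therefore uniform. By continuity, $V_n=(\sT V)_n$ for $n\ge1$, and $b=B[b]$. Since $b\ge z_1$, we have $b\in\sC$.

  Now set $V_{-n}:=-V_n$. As $\sT$ commutes with $R_0$, the equation $V_n=(\sT V)_n$ holds for $n\le-1$ as well. For the same reason $(\sT V)_0=-(\sT V)_0$, so $(\sT V)_0=0=V_0$.
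\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:exist}}

We equip $X^\ZZ$ with the product topology and consider the closed convex set
\[
  \sK:=\{v\in X^\ZZ:\ R_1v=v,\ \ V_{n-1}\le v_n\le V_n\text{ for all }n\}.
\]
It contains the sequence $\frac12(V_{n-1}+V_n)$. Both $V$ and its shift are fixed points of $\sT$, and $\sT$ commutes with $R_1$. Hence $\sT$ maps $\sK$ into itself. By Lemma~\ref{lem:N}, this map is continuous and has relatively compact range. The Schauder-Tychonoff theorem gives a fixed point $W\in\sK$. It is nondecreasing in $n$, because $W_n\le V_n\le W_{n+1}$, and $W_n\to\pm b$ as $n\to\pm\infty$.

We apply Proposition~\ref{prop:reform} to $V$ and to $W$. Let $(m,y)$ be the binary oscillation corresponding to $b$. In both cases, $x_n\to\rho[\pm2b]=m\pm y$ uniformly as $n\to\pm\infty$. Since $y(t+nL)=(-1)^ny(t)$, this is~\eqref{eq:limits}. The first two claims follow.

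For the third claim, let $n\ge0$. Then $0\le V_n+\wt V_{n+1}\le2\hat b$. So $x_n$ is nonincreasing on $[0,L]$, and Lemma~\ref{lem:cross} with $g=\rho[2\hat b]=\hat m+\hat y$ gives
\[
  \hat m-\hat y(0)\le x_n(L)\le x_n(0)\le\hat m+\hat y(0).
\]
The bonds with $n<0$ are covered by $r_{-1-n}=r_n$. \qed

\medskip
\emph{Remark.} The first two claims also hold for repulsive laws with a hard core, such as $F(r)=(d-r)^{-\gamma}$ with $\gamma\ge1$. Indeed, let $F\ge0$ satisfy (A) on $(-\infty,d)$, with $\int^dF\,dr=\infty$. Choose $d_1<d$ with $\int_{r_P}^{d_1}F\,dr>(PT)^2$, and continue $F$ affinely beyond $d_1$. The solutions constructed with $\hat b=QL$ satisfy $|\dot r_n|\le PT$, and each $r_n$ takes the value $r_P$. If $r_n$ reached $d_1$, we would obtain $\int_0^TF(r_n)\,dt>PT$, which is impossible.

\begin{proposition}
  \label{prop:exp}
  If (B) holds, the convergence in~\eqref{eq:limits} is exponential for both dark breathers.
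\end{proposition}

\begin{proof}
  For $n\ge1$, let $\lambda_n$ be the largest number with $\lambda_nb\le V_n$. Since $z_1\le V_1\le V_2\le\dots\le b$, we have $0<\lambda_1\le\lambda_2\le\dots\le1$. The functions $V_n$, $V_{n+1}$ and $V_{n+2}$ all dominate $\lambda_nb$. By~\eqref{eq:sub},
  \[
    V_{n+1}=(\sT V)_{n+1}\ge B[\lambda_nb]\ge\lambda_n\big(1+\eta(1-\lambda_n)\big)b .
  \]
  Thus $1-\lambda_{n+1}\le(1-\eta\lambda_1)(1-\lambda_n)$. So $b-V_n$, and with it $b-W_n$, is nonnegative and exponentially small as $n\to\infty$. For either breather, $m+y-x_n$ is then nonincreasing on $[0,L]$ with an exponentially small derivative, and it has a zero by Lemma~\ref{lem:cross}. The limit $n\to-\infty$ follows by symmetry.
\end{proof}

\section{Bounds for arbitrary periodic motions}
\label{sec:bounds}

We now drop all symmetry assumptions on the solution. For $g\in C(\RR/T\ZZ)$ with average zero, define $g^\sharp\in X$ by
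\[
  g^\sharp(t):=\frac12\sup\Big\{\int_Eg\,ds:\ E\subset\RR/T\ZZ,\ |E|=2t\Big\}.
\]
This function is nonnegative and concave, and it vanishes at $0$ and $L$. Directly from the definition, and by passing to the complement of $E$,
\begin{equation}
  \label{eq:sharp}
  (g_1+g_2)^\sharp\le g_1^\sharp+g_2^\sharp,\qquad (-g)^\sharp(t)=g^\sharp(L-t).
\end{equation}
Given a $T$-periodic solution or a response, we set $w_n:=(-\ddot u_n)^\sharp$. Integrating $-\ddot u_n$ from a maximum to a minimum of $\dot u_n$, and recalling that $\dot u_n$ has average zero, we obtain
\begin{equation}
  \label{eq:osc}
  \max|\dot u_n|\le\osc\dot u_n\le2\max w_n .
\end{equation}

\begin{proposition}
  \label{prop:subsol}
  If the load is $P$, then $w_n\le(\sT w)_n$ for every $n$ at which~\eqref{eq:chain} holds.
\end{proposition}

\begin{proof}
  Since $-\ddot r_j=-\ddot u_j+\ddot u_{j+1}$, \eqref{eq:sharp} gives
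  \begin{equation}
    \label{eq:rsharp}
    (-\ddot r_j)^\sharp\le w_j+\wt w_{j+1}.
  \end{equation}
  By Proposition~\ref{prop:talenti} in the appendix, $S_j:=(F(r_j)-P)^\sharp$ satisfies $S_j\le N[w_j+\wt w_{j+1}]$. On the other hand, $-\ddot u_n=(F(r_n)-P)-(F(r_{n-1})-P)$. Using~\eqref{eq:sharp} once more, we find $w_n\le S_n+\wt S_{n-1}\le(\sT w)_n$.
\end{proof}

For the rest of this section we assume (B), so that $Q=P$. Let
\[
  \beta_0:=PL,\qquad\beta_{k+1}:=B[\beta_k].
\]
By~\eqref{eq:apriori} and monotonicity, $\beta_k$ decreases in $k$, and by compactness it converges uniformly to a fixed point $\beta_\infty\ge0$ of $B$. If $T\le T_c$, then $\beta_\infty=0$ by Proposition~\ref{prop:binary}. If $T>T_c$, then $B$ has exactly one fixed point $b\in\sC$, by Propositions~\ref{prop:binary} and~\ref{prop:front}. As $b\le\beta_0$, we have $b\le\beta_k$ for all $k$, and therefore $\beta_\infty=b$.

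\subsubsection*{Proof of Theorem~\ref{thm:sharp}}

Consider a $T$-periodic solution with load $P$. By Proposition~\ref{prop:subsol} and~\eqref{eq:apriori}, $w_n\le\beta_0$ for all $n$. If $w_n\le\beta_k$ for all $n$, then $w_n\le(\sT w)_n\le B[\beta_k]=\beta_{k+1}$. Hence $w_n\le\beta_\infty$ for all $n$.

If $T\le T_c$, then $\dot u_n=0$ by~\eqref{eq:osc}, and so $r_n\equiv r_P$. If $T>T_c$, the binary oscillation is unique, and~\eqref{eq:osc} gives $\osc\dot u_n\le2\max b=\max|\dot y|$. Further, $(-\ddot r_n)^\sharp\le2b$ by~\eqref{eq:rsharp}. Since $\rho[2b]=m+y$, Proposition~\ref{prop:talenti} yields $|r_n-m|\le y(0)$. The third claim is contained in Propositions~\ref{prop:exp} and~\ref{prop:binary}. \qed

\subsubsection*{Proof of Theorem~\ref{thm:driven}}

We first prove the estimates. For a response with load $P$, Proposition~\ref{prop:subsol} applies for $n\ge1$. The induction above now gives $w_n\le\beta_k$ for $n\ge k+1$, whatever the driver. Hence
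\begin{equation}
  \label{eq:decay}
  \osc\dot u_n\le2\max\beta_{n-1}\qquad\text{for }n\ge1 .
\end{equation}
As $\beta_k\to\beta_\infty$, the second and third claims follow.

Now let $\theta:=(T/T_c)^2=4\kappa(L/\pi)^2<1$. For $k\ge1$ we have $\beta_k\in\sC\cup\{0\}$, so $\beta_{k+1}\le4\kappa\sG\beta_k$ by~\eqref{eq:lin}. Moreover $\beta_1\le PL$, and the elementary inequality $\sin\pi\tau\ge\pi\tau(1-\tau)$ on $[0,1]$ gives
\[
  (\sG1)(t)=\tfrac12t(L-t)\le\frac{L^2}{2\pi}\varphi(t).
\]
Thus $\beta_k\le\frac\pi2PL\,\theta^{k-1}\varphi$ for $k\ge2$. The resulting bound $\max\beta_k\le\frac\pi2PL\,\theta^{k-1}$ also holds for $k=0$ and $k=1$. With~\eqref{eq:osc} and~\eqref{eq:decay}, this is the first claim.

It remains to construct a response. This is a routine fixed point argument, close in spirit to the treatment of forced Toda-type lattices in~\cite{Torres}. Let $\sK'$ be the set of sequences $(U_n)_{n\ge1}$ of continuous $T$-periodic functions with average zero and $|U_n|\le PT$, with the product topology. Put $U_0:=\dot h$. For $n\ge0$, let $r_n$ be the primitive of $U_n-U_{n+1}$ for which $F(r_n)$ has average $P$. As in Section~\ref{sec:monotone}, it is unique and depends continuously on $U$, and it is bounded uniformly on $\sK'$.

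For $n\ge1$, let $U_n^{\mathrm{new}}$ be the primitive of $F(r_{n-1})-F(r_n)$ with average zero. Since $F\ge0$,
\[
  \max|U_n^{\mathrm{new}}|\le\osc U_n^{\mathrm{new}}\le\int_0^TF(r_{n-1})\,dt=PT .
\]
So $U\mapsto U^{\mathrm{new}}$ maps $\sK'$ continuously into itself, and its range is relatively compact by the Arzel\`a-Ascoli theorem. The Schauder-Tychonoff theorem gives a fixed point. Setting $u_0:=h$ and $u_{n+1}:=u_n-r_n$, we obtain $\dot u_n=U_n$, and hence a response with load $P$. \qed

\appendix

\section{Tools from rearrangement theory}
\label{sec:tools}

For $r\in C(\RR/T\ZZ)$, let $\mu(\lambda):=\frac12|\{r>\lambda\}|$. The decreasing rearrangement of $r$ is the continuous nonincreasing function $r^*\in X$ characterised by
\[
  r^*(t)>\lambda\iff t<\mu(\lambda)\qquad\text{for }t\in[0,L).
\]
We recall that $r^*(0)=\max r$ and $r^*(L)=\min r$. If $F(r)$ has average $P$, then $r^*$ is normalised. Since $F$ is nondecreasing, we then also have
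\begin{equation}
  \label{eq:bathtub}
  (F(r)-P)^\sharp(t)=\int_0^t\big(F(r^*)-P\big)\,ds .
\end{equation}
The following is a version of Talenti's comparison theorem~\cite{Talenti} on the circle. We give the short proof, since the normalisation by the load is specific to our setting.

\begin{proposition}
  \label{prop:talenti}
  Let $r\in C^2(\RR/T\ZZ)$ be such that $F(r)$ has average $P$, and let $w\in X$ satisfy $(-\ddot r)^\sharp\le w$. Then
  \[
    (F(r)-P)^\sharp\le N[w]\qquad\text{and}\qquad\rho[w](L)\le r\le\rho[w](0).
  \]
\end{proposition}

\begin{proof}
  Note that $w\ge0$. By Sard's theorem, almost every $\lambda\in(\min r,\max r)$ is a regular value of $r$. Such a value is taken at finitely many points $s_1,\dots,s_k$, with $k\ge2$. Then $\mu$ is differentiable at $\lambda$, and
  \[
    -\mu'(\lambda)=\frac12\sum_i\frac1{|\dot r(s_i)|},\qquad
    \frac12\sum_i|\dot r(s_i)|=\frac12\int_{\{r>\lambda\}}(-\ddot r)\,ds\le w(\mu(\lambda)).
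  \]
  By the Cauchy-Schwarz inequality, $-\mu'(\lambda)\,w(\mu(\lambda))\ge k^2/4\ge1$. The nonincreasing function $\lambda\mapsto\int_0^{\mu(\lambda)}w\,ds$ thus has derivative at most $-1$ almost everywhere in $(\min r,\max r)$. For $\lambda_1<\lambda_2$ in this interval, it follows that
  \[
    \lambda_2-\lambda_1\le\int_{\mu(\lambda_2)}^{\mu(\lambda_1)}w\,ds .
  \]
  Let $0\le t_1<t_2\le L$. If $r^*(t_2)<\lambda_1<\lambda_2<r^*(t_1)$, then $t_1\le\mu(\lambda_2)\le\mu(\lambda_1)\le t_2$. Letting $\lambda_1$ and $\lambda_2$ tend to the ends of this range, we obtain
  \[
    r^*(t_1)-r^*(t_2)\le\int_{t_1}^{t_2}w\,ds=\rho[w](t_1)-\rho[w](t_2).
  \]
  This inequality is trivial if $r^*(t_1)=r^*(t_2)$. Hence $\rho[w]-r^*$ is nonincreasing. Both claims now follow from Lemma~\ref{lem:cross}, applied to $f=r^*$ and $g=\rho[w]$, and from~\eqref{eq:bathtub}.
\end{proof}

\end{document}
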